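\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\CLO}{C_{\rm LO}}
\allowdisplaybreaks

\begin{document}
\title[Indirect Coulomb Energy]{The optimal constant in Lieb's bound on the
indirect Coulomb energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal constant in Lieb's 1979 lower bound on the indirect
Coulomb energy of particles with arbitrary positive charges. It is
$\frac9{10}(16\pi/3)^{1/3}\approx2.3030$; Lieb's value was $8.52$. More
generally, we find the best bound in terms of the distribution functions of the
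two single particle densities involved. A gradient correction lowers the optimal
constant to $\frac9{10}(4\pi/3)^{1/3}\approx1.4508$. For equal charges the
optimal constant remains unknown. We show that its conjectured value would force
the structure factor of jellium ground states to vanish at all wave numbers
between $0$ and $4.41$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ particles in $\R^3$ carry charges $e_1,\dots,e_N>0$. Their state is a
normalized wave function $\psi$, and we write $P(x_1,\dots,x_N)$ for $|\psi|^2$
summed over any discrete variables. Let $\rho_i$ be $e_i$ times the $i$-th
marginal of $P$. Two single particle densities will appear,
\begin{equation}
\rho=\sum_{i=1}^N\rho_i,\qquad \tau=\sum_{i=1}^N e_i^{2/3}\rho_i ,
\end{equation}
and we assume throughout that $\rho\in L^{4/3}(\R^3)$. With the notation
\[
V_f=f*\frac1{|x|},\qquad D(f,g)=\frac12\int f\,V_g,\qquad D(f)=D(f,f),
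\]
the indirect Coulomb energy is
\begin{equation}
E=\int_{\R^{3N}}\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}\,P\,dx_1\cdots dx_N-D(\rho).
\end{equation}
The problem is to bound $E$ from below by single particle quantities, uniformly
in $N$, with the best possible constant.

\bigskip
The first such bound is due to Lieb \cite{Li79}, who proved in 1979 that, for
arbitrary charges,
\begin{equation}\label{lieb}
E\ge-C\Big(\int\tau^{4/3}\Big)^{3/4}\Big(\int\rho^{4/3}\Big)^{1/4}
\end{equation}
with $C=8.52$. Two years later Lieb and Oxford \cite{LiOx81} reached the constant
$1.68$ for a different expression,
\begin{equation}\label{lo}
E\ge-1.68\Big(\int\Big[\sum_ie_i\rho_i\Big]^{4/3}\Big)^{1/2}
\Big(\int\rho^{4/3}\Big)^{1/2}.
\end{equation}
By H\"older's inequality, Lieb's form \eqref{lieb} is the stronger of the two.
For unit charges both become $E\ge-C\int\rho^{4/3}$, and we denote the best
constant in this special case by $\CLO$.

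Later work has concentrated on $\CLO$. The upper bound was lowered to $1.64$ by
Chan and Handy \cite{ChHa99} and to $1.58$ by Lewin, Lieb and Seiringer
\cite{LLS22}. Benguria, Bley and Loss \cite{BBL12} showed that one can come
arbitrarily close to the constant of Lieb and Narnhofer \cite{LiNa75},
\[
C_0=\frac9{10}\Big(\frac{4\pi}3\Big)^{1/3}\approx1.4508,
\]
if one adds a multiple of
\begin{equation}\label{T}
T(\rho)=(\sqrt\rho,|\nabla|\sqrt\rho)
=\frac1{2\pi^2}\iint\frac{|\sqrt{\rho(x)}-\sqrt{\rho(y)}|^2}{|x-y|^4}\,dx\,dy .
\end{equation}
Lewin and Lieb \cite{LeLi15} did the same with local gradient terms. Very
recently P\'alsson \cite{Pa26} proved that $\CLO<C_0$, with no correction. In the
other direction, $\CLO\ge1.4442$ \cite{CoPe19,LLS19}. To our knowledge the
optimal constant has not been found for any of these inequalities.

\bigskip
We solve the problem for \eqref{lieb}. The main result is the following.

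\begin{theorem}\label{main}
Let $1<p<\infty$ and $\frac1q+\frac1{3p}=1$. For all $N$, all positive charges
and all states,
\begin{equation}\label{sharp}
E\ge-\Big(\frac p{p-1}\Big)^{1/3}C_0\,\|\tau\|_q\,\|\rho\|_p^{1/3},
\end{equation}
and the constant cannot be lowered. In particular, taking $p=q=4/3$, the optimal
constant in Lieb's inequality \eqref{lieb} is
\[
4^{1/3}C_0=\frac9{10}\Big(\frac{16\pi}3\Big)^{1/3}\approx2.3030 .
\]
\end{theorem}

This follows from a bound that is sharp for every pair of profiles. For $f\ge0$
let $f^*$ be its nonincreasing rearrangement on $(0,\infty)$, and let
$f^{**}(s)=s^{-1}\int_0^sf^*$.

\begin{theorem}\label{profiles}
{\rm(a)} For all $N$, all positive charges and all states,
\begin{equation}\label{rearr}
E\ge-C_0\int_0^\infty\tau^*(s)\,\rho^{**}(s)^{1/3}\,ds .
\end{equation}
{\rm(b)} Let $p,q$ be as above, and let $f\in L^p(0,\infty)$ and
$g\in L^q(0,\infty)$ be nonnegative and nonincreasing. For every $\delta>0$ there
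are a system and a number $\eps>0$ such that
\[
\|\rho^*-f\|_p<\delta,\qquad\|\eps^{-1}\tau^*-g\|_q<\delta,\qquad
\eps^{-1}E<-C_0\int_0^\infty g\,(f^{**})^{1/3}+\delta .
\]
\end{theorem}

The factor $\eps$ only normalizes $\tau$, in which \eqref{rearr} is homogeneous
of degree one. We can also say exactly how much is gained by the correction
introduced in \cite{BBL12}. Let $e_{\max}=\max_ie_i$.

\begin{theorem}\label{gradient}
For all $N$, all positive charges, all states and all $\alpha>0$,
\begin{equation}\label{grad}
E\ge-(1+\alpha)^{1/3}C_0\int\tau\rho^{1/3}-\frac{e_{\max}}{4\alpha}\,T(\rho).
\end{equation}
Both the constant $C_0$ and the presence of the last term are necessary:

{\rm(a)} If $E\ge-C\|\tau\|_{4/3}\|\rho\|_{4/3}^{1/3}-Ke_{\max}T(\rho)$ for all
systems, with some $K<\infty$, then $C\ge C_0$.

{\rm(b)} There is no $C<\infty$ such that $E\ge-C\int\tau\rho^{1/3}$ for all
systems.
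\end{theorem}

\begin{remarks}
i) Since $\int\tau\rho^{1/3}\le\|\tau\|_{4/3}\|\rho\|_{4/3}^{1/3}$, a gradient
correction lowers the optimal constant in \eqref{lieb} by exactly the factor
$4^{1/3}$, in the limit $\alpha\to0$. The constant $1.4508$ of \cite{BBL12} is
therefore the final one when the charges may differ.

ii) Since $2.3030>1.68$, the passage from \eqref{lieb} to \eqref{lo} was
unavoidable. The constant of Lieb and Oxford is false for Lieb's expression.

iii) Our trial states contain charges of very different sizes, and we do not
determine $\CLO$. For equal charges \eqref{sharp} with $p=4/3$ is weaker than the
known bounds. It is conjectured that $-\CLO$ is the energy of the classical
uniform electron gas \cite{LePe93,RPCP09}. In the Appendix we prove that this
conjecture implies a strong form of order for the ground states of jellium.

iv) The lower bounds start from Onsager's lemma \cite{On39}, as in
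\cite{Li79,LiOx81,BBL12}. Lieb then used the Hardy--Littlewood maximal function.
We keep the maximal function that the screened Coulomb potential itself defines,
and estimate it by partial balayage \cite{GuSa94}. Partial balayage was recently
applied to maximal inequalities by Spector and Stockdale \cite{SpSt26}.

v) The densities that saturate \eqref{rearr} realize in space the martingale of
Dubins and Gilat \cite{DuGi78}. For related work on exact norms of centered
maximal operators see \cite{Ma26,CHMNW26}. The use of a fluid to compensate
charge fluctuations is reminiscent of \cite{LLS19}.
\end{remarks}

We use three standard facts (see, e.g., \cite{BeSh88,LiLo01}). For $f,g\ge0$ one
has $\int fg\le\int f^*g^*$ and $\|f^*-g^*\|_p\le\|f-g\|_p$, and Hardy's
inequality holds:
\begin{equation}\label{hardy}
\|f^{**}\|_p\le\frac p{p-1}\|f\|_p,\qquad1<p<\infty .
\end{equation}

\section{Proof of (\ref{sharp}), (\ref{rearr}) and (\ref{grad})}

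Let $\mu_R$ be the uniform probability density on the ball $B(0,R)$. The
potential of a unit point charge screened by $\mu_R$ is
\begin{equation}\label{phi}
\phi_R(x)=\frac1{|x|}-V_{\mu_R}(x)=\frac{(1-t)_+^2\,(2+t)}{2|x|},
\qquad t=\frac{|x|}R .
\end{equation}
It is nonnegative, compactly supported and increasing in $R$. Moreover,
\[
-\Delta\phi_R=4\pi(\delta_0-\mu_R),\qquad\int\phi_R=\frac{2\pi}5R^2,\qquad
V_{\mu_R}(0)=\frac3{2R},\qquad D(\mu_R)=\frac3{5R}.
\]

\begin{lemma}[Onsager]\label{onsager}
For any measurable functions $R_i:\R^3\to(0,\infty)$,
\[
E\ge-\sum_{i=1}^N\int\rho_i(x)
\Big[(\phi_{R_i(x)}*\rho)(x)+\frac{3e_i}{5R_i(x)}\Big]dx .
\]
\end{lemma}

\begin{proof}
Fix the positions, write $R_i=R_i(x_i)$, and let
$\nu=\sum_ie_i\mu_{R_i}(\cdot-x_i)$. Newton's theorem and the inequality
$D(\nu-\rho)\ge0$ give
\[
\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}\ge D(\nu)-\sum_i\frac{3e_i^2}{5R_i}
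\ge2D(\nu,\rho)-D(\rho)-\sum_i\frac{3e_i^2}{5R_i}.
\]
Here $2D(\nu,\rho)=\sum_ie_i[V_\rho(x_i)-(\phi_{R_i}*\rho)(x_i)]$. Now integrate
against $P$. The mean of $\sum_ie_iV_\rho(x_i)$ is $2D(\rho)$, so the direct
terms cancel.
\end{proof}

The lemma suggests the maximal function
\[
\cM\rho(x)=\sup_{R>0}\frac{(\phi_R*\rho)(x)}{\int\phi_R}.
\]
Since $\phi_R$ increases with $R$ and $\int\phi_R$ is continuous, the supremum
may be taken over rational $R$. The next lemma bounds $\cM\rho$ with no loss in
the constant.

\begin{lemma}\label{maximal}
If $0\le\rho\in L^1\cap L^{4/3}$, then $(\cM\rho)^*(s)\le\rho^{**}(s)$ for all
$s>0$.
\end{lemma}

\begin{proof}
Fix $t>\rho^{**}(s)$ and consider the functional
\[
I(u)=\frac12\int|\nabla u|^2+\int(t-\rho)\,u,\qquad0\le u\in H^1\cap L^1 .
\]
By Sobolev's inequality,
$\int\rho u\le\|\rho\|_{6/5}\|u\|_6\le c\|\nabla u\|_2$. Hence $I$ is bounded
below, and a minimizing sequence is bounded in $L^1\cap L^6$ and in $H^1$. A
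subsequence converges weakly in $H^1$ and $L^6$, and almost everywhere. By
Fatou's lemma its limit $u$ is a minimizer. Put $\Omega=\{u>0\}$.

We first show that $\cM\rho\le t$ almost everywhere outside $\Omega$. Adding
nonnegative test functions to $u$ shows that $\rho-t\le-\Delta u$ in the sense of
distributions. Convolution with $\phi_R\ge0$ gives
\[
\phi_R*\rho-t\int\phi_R\le4\pi(u-\mu_R*u)\le4\pi u .
\]
All terms are locally integrable, so this holds almost everywhere, simultaneously
for all rational $R$. The right side vanishes outside $\Omega$, as required.

Next we estimate $|\Omega|$. For $\eta>0$ put $v=\min(u,\eta)$. The function
$u-rv$ is admissible for $0\le r\le1$. Differentiating at $r=0$ we get
\[
\int(t-\rho)\,v\le-\int\nabla u\cdot\nabla v\le0 .
\]
Divide by $\eta$ and let $\eta\downarrow0$. Monotone convergence yields
\[
t\,|\Omega|\le\int_\Omega\rho\le\int_0^{|\Omega|}\rho^*<\infty .
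\]
If $|\Omega|\ge s$, this would give $t\le\rho^{**}(|\Omega|)\le\rho^{**}(s)$,
contrary to the choice of $t$. Thus $|\{\cM\rho>t\}|\le|\Omega|<s$, and so
$(\cM\rho)^*(s)\le t$.
\end{proof}

\begin{proof}[Proof of \eqref{rearr} and \eqref{sharp}]
The function $\cM\rho$ is positive, and it is finite almost everywhere by Lemma
\ref{maximal}. In Lemma \ref{onsager} choose
\[
R_i(x)=\Big(\frac{3e_i}{4\pi\cM\rho(x)}\Big)^{1/3}.
\]
Then $(\phi_{R_i}*\rho)(x)\le\frac{2\pi}5R_i^2\cM\rho(x)=3e_i/(10R_i)$. The
bracket in that lemma is therefore at most
$9e_i/(10R_i)=C_0e_i^{2/3}(\cM\rho)^{1/3}$, and
\[
-E\le C_0\int\tau\,(\cM\rho)^{1/3}
\le C_0\int_0^\infty\tau^*\,\big((\cM\rho)^*\big)^{1/3}
\le C_0\int_0^\infty\tau^*\,(\rho^{**})^{1/3}.
\]
This is \eqref{rearr}. H\"older's inequality and \eqref{hardy} now give
\eqref{sharp}.
\end{proof}

\begin{proof}[Proof of \eqref{grad}]
Where $\rho(x)>0$, take $R_i(x)^3=3e_i/(4\pi(1+\alpha)\rho(x))$, and use
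\[
\rho(y)\le(1+\alpha)\rho(x)
+\frac{1+\alpha}\alpha\big|\sqrt{\rho(y)}-\sqrt{\rho(x)}\big|^2 .
\]
As in the previous proof, the first term and the self-energy together contribute
$(1+\alpha)^{1/3}C_0\int\tau\rho^{1/3}$. For the second term, note that
$t^3(1-t)^2\le108/3125$ on $[0,1]$. Hence \eqref{phi} gives
$\phi_R(z)\le\kappa R^3|z|^{-4}$ with $\kappa=162/3125$. Since
\[
\frac{1+\alpha}\alpha\sum_i\rho_iR_i^3\le\frac{3e_{\max}}{4\pi\alpha},
\]
the second term contributes at most $\frac{3\pi\kappa}{2\alpha}e_{\max}T(\rho)$,
by \eqref{T}. Finally, $3\pi\kappa/2<1/4$.
\end{proof}

\section{Proof of optimality}

Our trial states contain a few large charges and a fluid of many small ones. The
fluid screens the large charges but contributes almost nothing to $\tau$. We
specify $P$ and take $\psi=\sqrt P$. The energy is estimated as follows.

\begin{lemma}\label{trial}
Let $\omega$ be a random parameter. Given $\omega$, suppose that the particles
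with indices in a set $H=H(\omega)$ sit at prescribed points $y_j$, and that the
remaining particles are independent, with total charge density $\nu_\omega$.
Assume that the $\nu_\omega$ and a function $\rho_0$ are uniformly bounded and
supported in a fixed compact set. Then
\[
E\le\mathbb E\bigg[\sum_{\substack{j,k\in H\\ j<k}}\frac{e_je_k}{|y_j-y_k|}
+\sum_{j\in H}e_jV_{\nu_\omega-\rho_0}(y_j)+D(\nu_\omega-\rho_0)\bigg].
\]
\end{lemma}

\begin{proof}
Given $\omega$, the mean repulsion among the independent particles is
$D(\nu_\omega)$ minus their self-energies, so it is at most $D(\nu_\omega)$.
Their mean interaction with particle $j\in H$ is $e_jV_{\nu_\omega}(y_j)$. For
the direct term we use
\[
D(\rho)\ge2D(\rho,\rho_0)-D(\rho_0)
=\mathbb E\Big[\sum_{j\in H}e_jV_{\rho_0}(y_j)+2D(\nu_\omega,\rho_0)\Big]
-D(\rho_0).
\]
Subtracting gives the claim.
\end{proof}

The next lemma is the main construction. Fix numbers
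$0=s_{n+1}<s_n<\dots<s_0$ and $a_k,g_k\ge0$ for $0\le k\le n$, with $a_n>0$. Set
\[
b_k=\frac1{s_k}\sum_{j=k}^na_j(s_j-s_{j+1})>0 .
\]

\begin{lemma}\label{layers}
Let $1<p,q<\infty$ and $\delta>0$. There are disjoint sets $F_k\subset\R^3$ with
$|F_k|=s_k-s_{k+1}$, a system, and a number $\eps>0$, such that the functions
$\rho_0=\sum_ka_k\one_{F_k}$ and $\tau_0=\sum_kg_k\one_{F_k}$ satisfy
\[
\|\rho-\rho_0\|_p<\delta,\qquad\|\eps^{-1}\tau-\tau_0\|_q<\delta,
\]
and
\[
\eps^{-1}E<-C_0\sum_{k=0}^ng_k\,b_k^{1/3}\,(s_k-s_{k+1})+\delta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the density.} Let $M$ be a large integer. We define sets
$I_0\supset\dots\supset I_n$ in $\R$, where $I_k$ is a union of $M^k$ intervals
of length $\ell_k=s_kM^{-k}$. Start with $I_0=[0,s_0]$. To obtain $I_{k+1}$, cut
each interval of $I_k$ into $M$ equal parts, and keep the left fraction
$s_{k+1}/s_k$ of each part. Put
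\[
A_k=I_k\times[0,1]^2,\qquad A_{n+1}=\emptyset,\qquad F_k=A_k\setminus A_{k+1}.
\]
Then $|A_k|=s_k$. On each of the slabs that form $A_k$, the function $\rho_0$
depends only on the first coordinate. It has period $\ell_k/M$ and mean $b_k$
there.

\emph{Step 2: the holes.} We choose a radius between the period and the width of
the slab, and a matching charge:
\[
R_k=\ell_kM^{-1/2},\qquad e_k=\frac{4\pi}3R_k^3\,b_k .
\]
Let $G_k=\{y\in F_k:B(y,R_k)\subset A_k\}$. As $M\to\infty$,
\begin{equation}\label{good}
|F_k\setminus G_k|\le s_k(2M^{-1/2}+4R_k)\longrightarrow0 .
\end{equation}
For $y\in G_k$ let $h_y=\rho_0\one_{B(y,R_k)}$. On the unit ball $B$, the
function $z\mapsto\rho_0(y+R_kz)$ is bounded by $\max_ja_j$, and is the
restriction of a function of $z_1$ with period $M^{-1/2}$ and mean $b_k$. For any
choice of $y=y_M\in G_k$ it therefore converges to $b_k$ weakly-$*$ in
$L^\infty(B)$. Its tensor square converges to $b_k^2$ weakly-$*$ in
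$L^\infty(B\times B)$. The kernels $|z|^{-1}$ and $|z-z'|^{-1}$ are integrable on
these sets. Hence, uniformly in $y\in G_k$,
\begin{equation}\label{hole}
D(h_y)-e_kV_{h_y}(y)=\Big(\frac35-\frac32+o(1)\Big)\frac{e_k^2}{R_k}
=-\big(C_0b_k^{1/3}+o(1)\big)\,e_k^{5/3}.
\end{equation}

\emph{Step 3: the state.} Fix $M$. The system consists of $n+1$ particles with
charges $e_0,\dots,e_n$, which we call large, and $m$ fluid particles of charge
$Z/m$, where $Z=\int\rho_0$. A particle that is not needed will be given the very
dilute distribution $\lambda=\mu_\Lambda$, where $\Lambda$ is large.

Let $\eps$ be so small that $\eps\sum_kg_ke_k^{-5/3}|G_k|\le1$. The parameter
$\omega$ is a pair $(k,y)$ with probability
\[
\eps\,g_k\,e_k^{-5/3}\,\one_{G_k}(y)\,dy ,
\]
and $\omega=\emptyset$ with the remaining probability.
\begin{itemize}
\item If $\omega=\emptyset$, all particles are independent. The large charges
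have law $\lambda$, and the fluid particles have law $\rho_0/Z$.
\item If $\omega=(k,y)$, the large charge $e_k$ sits at $y$ and the other
particles are independent. The other large charges have law $\lambda$, and the
fluid particles have law $Z^{-1}(\rho_0-h_y+\lambda\int h_y)$.
\end{itemize}
The resulting distribution $P$ is absolutely continuous.

In the first case $\nu_\omega-\rho_0=c_\omega\lambda$, and in the second
$\nu_\omega-\rho_0=c_\omega\lambda-h_y$. In both,
$0\le c_\omega\le Z+\sum_ke_k$. Since $\|V_\lambda\|_\infty=3/(2\Lambda)$, Lemma
\ref{trial} gives
\begin{equation}\label{Etrial}
E\le\eps\sum_kg_ke_k^{-5/3}\int_{G_k}\big[D(h_y)-e_kV_{h_y}(y)\big]dy
+O(\Lambda^{-1}).
\end{equation}
Directly from the definition of the state,
\begin{align}
|\rho-\rho_0|&\le O(\eps)\,\one_{A_0}+O(1)\,\lambda,\label{rtrial}\\
\Big|\tau-\eps\sum_kg_k\one_{G_k}\Big|&\le O(1)\,\lambda+(Z/m)^{2/3}\rho .
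\label{ttrial}
\end{align}
The implied constants may depend on $M$, but not on $\eps$, $\Lambda$ or $m$.
Also $\|\lambda\|_r\to0$ as $\Lambda\to\infty$, for every $r>1$. We choose first
$M$ large, then $\eps$ small, and finally $\Lambda$ and $m$ large. The lemma
follows from \eqref{good}--\eqref{ttrial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profiles}{\rm(b)}]
By H\"older's inequality, \eqref{hardy} and the bound
$|a^{1/3}-b^{1/3}|\le|a-b|^{1/3}$, the integral $\int g(f^{**})^{1/3}$ depends
continuously on the pair of nonincreasing functions $(f,g)\in L^p\times L^q$. We
may therefore assume that $f$ and $g$ are nonincreasing step functions with
bounded support, and that $f\ne0$.

Choose the $s_k$ so that $f$ and $g$ vanish beyond $s_0$ and take constant values
$a_k$ and $g_k$ on $(s_{k+1},s_k)$. In Lemma \ref{layers} we then have
$\rho_0^*=f$, $\tau_0^*=g$ and $b_k=f^{**}(s_k)$. The sum in that lemma is a
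Riemann sum for $\int g(f^{**})^{1/3}$, and it converges to the integral as the
partition is refined. Since rearrangement is a contraction in $L^p$ and $L^q$,
the claim follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that \eqref{sharp} holds with a constant $C$. Apply Theorem
\ref{profiles}(b) with $g=(f^{**})^{p-1/3}$. Since $p-\frac13=p/q$, letting
$\delta\to0$ gives
\[
C\ge C_0\big(\|f^{**}\|_p/\|f\|_p\big)^{1/3}.
\]
Take $f(s)=\min(1,s^{-1/p})$ for $s<L$ and $f(s)=0$ otherwise. For $1<s<L$,
\[
f^{**}(s)=\frac p{p-1}\,s^{-1/p}-\frac1{(p-1)s}.
\]
Thus the ratio of the norms tends to $p/(p-1)$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}{\rm(a)}]
Let $L$ be a large even integer, $Q=[0,L)^3$ and $R=(3/4\pi)^{1/3}<0.63$, so that
$\mu_R=\one_{B(0,R)}$. Let $\eta$ be a smooth probability density supported in
$B(0,1/4)$. For each $z\in(2\Z)^3\cap Q$ place a unit charge at
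\[
y_z=z+a+\xi_z .
\]
Here $a$ is uniform on $[0,2)^3$, each $\xi_z$ has law $\eta$, and all these
variables are independent. The $L^3/8$ balls $B(y_z,R)$ are disjoint and lie in
$[-1,L+1]^3$.

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,L+1]^3$ and to
$0$ outside $[-2,L+2]^3$, whose gradient is bounded independently of $L$. Given
the $y_z$, add $m$ independent fluid particles, identically distributed and of
equal charge, with total charge density
\[
\nu=\chi^2-\sum_z\mu_R(\cdot-y_z).
\]
Apply Lemma \ref{trial} with $\rho_0=\chi^2$. By Newton's theorem the disjoint
neutral balls do not interact. Therefore
\[
E\le\frac{L^3}8\Big(\frac3{5R}-\frac3{2R}\Big)=-C_0\,\frac{L^3}8 .
\]

The unit charges have density $w=\frac18\eta*\one_Q$, and
$\rho=\chi^2+w-\mu_R*w$. The difference $w-\mu_R*w$ is at most $1/8$ in absolute
value. It is supported within distance $1$ of $\partial Q$, where $\chi=1$. Hence
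$\sqrt\rho$ is Lipschitz, uniformly in $L$, and it equals $\one_Q$ outside a
layer of volume $O(L^2)$. It follows that
\[
T(\rho)\le\|\sqrt\rho\|_2\,\|\nabla\sqrt\rho\|_2=O(L^{5/2}).
\]
As $m\to\infty$ the density $\rho$ stays fixed, $e_{\max}=1$ eventually, and
$\tau\to w$ in $L^{4/3}$. Since
$\|w\|_{4/3}\|\rho\|_{4/3}^{1/3}=L^3/8+O(L^2)$, letting $L\to\infty$ gives
$C\ge C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}{\rm(b)}]
Use Lemma \ref{layers} with $p=q=4/3$, $n=1$ and
\[
(s_0,s_1)=(2,1),\qquad(a_0,a_1)=(0,1),\qquad(g_0,g_1)=(1,0).
\]
Then $\tau_0\rho_0^{1/3}=0$. By H\"older's inequality,
$\eps^{-1}\int\tau\rho^{1/3}\to0$ as $\delta\to0$. On the other hand $b_0=1/2$,
so $\eps^{-1}E<-2^{-1/3}C_0+\delta$.
\end{proof}

\section{Appendix: equal charges}

The proofs above need no information about crystals, because a fluid of small
charges fills the space between the screening balls. We show here that the
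conjectured answer for equal charges does contain such information. As in
\cite{LLS22}, we allow $P$ to be any probability measure with $\rho\in L^{4/3}$.
Mollifying $P$ shows that this does not change $\CLO$.

Let $X\subset\R^3$ be periodic with respect to a lattice $\Gamma$, with $J$
points $x_1,\dots,x_J$ in a cell of volume $J$. For $k$ in the reciprocal lattice
$\Gamma^*$ put
\[
c_k=\frac1J\sum_{j=1}^Je^{-ik\cdot x_j},\qquad\text{so that}\qquad
\sum_{x\in X}\delta_x=\sum_{k\in\Gamma^*}c_ke^{ik\cdot x}.
\]
The numbers $|c_k|^2$ are the intensities of the Bragg peaks of $X$. Write
$|x|^{-1}=u(x)+v(x)$ with $v(x)=\operatorname{erf}(|x|)/|x|$. We use the
convention $\hat v(k)=\int e^{-ik\cdot x}v(x)\,dx$, so that
$\hat v(k)=4\pi e^{-|k|^2/4}|k|^{-2}$. The jellium energy per particle of $X$ is
given by Ewald's formula,
\[
\cE(X)=\frac1{2J}\sum_{j=1}^J\ \sum_{y\in X\setminus\{x_j\}}u(x_j-y)
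-\frac12\int u+\frac12\sum_{k\ne0}\hat v(k)|c_k|^2-\frac{v(0)}2 .
\]
The minimum of $\cE$ on large cubic tori converges to the energy $e_{\rm UEG}$ of
the uniform electron gas \cite{CoPe19,LLS19}. The conjecture is that
$\CLO=-e_{\rm UEG}$.

\begin{theorem}\label{stealthy}
Let $k_0=(9\pi/\CLO)^{1/2}$. For each $0<K<k_0$ there is a $c>0$ such that every
periodic configuration of unit density satisfies
\begin{equation}\label{stealth}
\cE(X)+\CLO\ge c\sum_{0<|k|\le K}\frac{|c_k|^2}{|k|^2}.
\end{equation}
In particular, if $\CLO=-e_{\rm UEG}$, the sum tends to zero along every sequence
with $\cE(X)\to e_{\rm UEG}$, and a periodic configuration with
$\cE(X)=e_{\rm UEG}$ has no Bragg peak with $0<|k|<k_0$.
\end{theorem}

Since $\CLO\le C_0$ \cite{Pa26}, we have $k_0>4.41$. Configurations whose
structure factor vanishes in a punctured ball are called \emph{stealthy}
\cite{To18}. The body-centered cubic lattice is stealthy, with its first peak at
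$|k|\approx7.05$. To our knowledge this property has not been proved for the
ground states of three-dimensional jellium. Any proof of the conjecture would
establish it.

\begin{proof}
Fix $K<K'<k_0$. Choose a radial Schwartz probability density $\theta$ such that
$\hat\theta(k)>0$ for $|k|<K'$ and $\hat\theta(k)=0$ otherwise. For example,
$\hat\theta$ can be a multiple of the convolution square of a smooth radial bump
function. Since $\frac29\CLO=2\pi/k_0^2$, we can choose $0<\eps<1$ with
\[
\gamma:=\tfrac29(1-\eps)^{-2/3}\CLO<2\pi/K'^2 .
\]
Let $a$ be a random vector, which has law $\theta$ with probability $\eps$ and is
otherwise uniform on a cell of $\Gamma$. The mean density of $X+a$ is the
trigonometric polynomial
\[
\varrho(x)=1+\sum_{k\ne0}\varrho_ke^{ik\cdot x}\ge1-\eps,\qquad
\varrho_k=\eps\,\hat\theta(k)\,c_k .
\]

Let $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$, and put $\chi_L=\chi(\cdot/L)$.
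Keep each point $x\in X+a$ independently with probability $\chi_L(x)$. The points
kept have density $\chi_L\varrho$, and their number is bounded. We complete them
to a fixed number of particles by adding independent particles with law
$\mu_\Lambda$. As $\Lambda\to\infty$ these contribute nothing to the repulsion,
to $D(\rho)$ or to $\int\rho^{4/3}$. The definition of $\CLO$ therefore gives
\begin{equation}\label{applied}
\mathbb E\,W_a-D(\chi_L\varrho)\ge-\CLO\int(\chi_L\varrho)^{4/3},
\end{equation}
where
\[
W_a=\frac12\sum_{x\ne y\in X+a}\frac{\chi_L(x)\chi_L(y)}{|x-y|}.
\]

We now let $L\to\infty$ with $X$ fixed. The measure
$\nu=\sum_{x\in X+a}\chi_L(x)\delta_x$ has Fourier transform
\[
\hat\nu(\xi)=\sum_kc_ke^{-ik\cdot a}L^3\hat\chi(L(\xi-k)).
\]
On the Voronoi cell of a given $k\in\Gamma^*$, the terms with other indices sum
to $O(L^{-r})$ for every $r$, uniformly in $k$ and $a$. The function $\hat v$ is
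integrable, continuous away from $0$ and rapidly decreasing. By Plancherel's
theorem,
\begin{align*}
\iint v(x-y)\,d\nu(x)\,d\nu(y)&=\iint v(x-y)\chi_L(x)\chi_L(y)\,dx\,dy\\
&\quad+L^3\|\chi\|_2^2\sum_{k\ne0}\hat v(k)|c_k|^2+o(L^3).
\end{align*}
The diagonal terms $x=y$ contribute $L^3\|\chi\|_2^2\,v(0)+o(L^3)$ to the left
side. Since $u$ decays rapidly, its contribution to $W_a$ is evaluated by Riemann
sums, and $\iint u(x-y)\chi_L(x)\chi_L(y)=L^3\|\chi\|_2^2\int u+o(L^3)$.
Altogether, uniformly in $a$,
\[
W_a=D(\chi_L)+L^3\|\chi\|_2^2\,\cE(X)+o(L^3).
\]
The same Fourier computation, now with finitely many $k$, gives
\[
D(\chi_L\varrho)=D(\chi_L)
+L^3\|\chi\|_2^2\sum_{k\ne0}\frac{2\pi|\varrho_k|^2}{|k|^2}+o(L^3).
\]
Insert these in \eqref{applied}, divide by $L^3$, and let $L\to\infty$. Then let
$\chi$ approach the indicator function of a ball. We obtain
\[
\cE(X)-\sum_{k\ne0}\frac{2\pi|\varrho_k|^2}{|k|^2}
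\ge-\CLO\,\langle\varrho^{4/3}\rangle ,
\]
where $\langle\cdot\rangle$ is the average over a cell.

Since $\varrho\ge1-\eps$ and $\langle\varrho\rangle=1$, Taylor's formula gives
\[
\CLO\langle\varrho^{4/3}\rangle\le\CLO+\gamma\sum_{k\ne0}|\varrho_k|^2 .
\]
As $\varrho_k=0$ for $|k|\ge K'$, we conclude that
\[
\cE(X)+\CLO\ge\eps^2\,(2\pi-\gamma K'^2)
\sum_{k\ne0}\hat\theta(k)^2\,\frac{|c_k|^2}{|k|^2}.
\]
This implies \eqref{stealth}, because $\hat\theta$ has a positive minimum on
$\{|k|\le K\}$.
\end{proof}

\end{document}
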